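\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ii}{\mathsf{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Hper}{H^2_{\mathrm{per}}}
\newcommand{\avg}[1]{\langle #1\rangle}

\title{A Short Proof of the Robustness of\\
Propagating Bound States in the Continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A bound state in the continuum (BIC) of a periodic dielectric layer is a mode
that stays confined to the layer although its frequency allows it to radiate.
Yuan and Lu [arXiv:2608.00411] proved that a generic BIC of the two-dimensional
Helmholtz equation survives, with a slightly different frequency and Bloch wave
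number, under small perturbations that keep the period and the two reflection
symmetries of the layer. Their proof solves and estimates every order of a
perturbation series. In this paper, we give a much shorter proof of the same
theorem. We work with fields whose average over a period vanishes outside the
layer. On this space the Helmholtz operator is Fredholm and is a polynomial in
all the parameters. The theorem then follows from one ordinary differential
equation, Green's formula, and the implicit function theorem. We also recover
the convergence of the perturbation series.
\end{abstract}

\section{Introduction}

An open wave system can have a localized mode at a frequency where it also
admits waves that carry energy to infinity. Such a mode is called a bound state
in the continuum (BIC). The first example is due to von Neumann and
Wigner~\cite{neumann29}. In periodic dielectric structures, BICs account for
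the nonuniqueness of diffraction problems~\cite{bonnet94}, and the sharp
resonances near them are widely used in photonics~\cite{hsu16}.

Since a BIC corresponds to an embedded eigenvalue, a small change of the
structure can destroy it. Nevertheless, the computations of Porter and
Evans~\cite{porter05} and Hsu {\it et al.}~\cite{hsu13} indicate that
propagating BICs in symmetric structures persist if the Bloch wave number
$\beta$ is allowed to move together with the free-space wave number $k$. Zhen
{\it et al.}~\cite{zhen14} proposed a topological explanation. For
two-dimensional (2D) structures, Yuan and Lu~\cite{yuan17} found an explicit
integral condition for robustness, and constructed the perturbed BIC as a formal
power series. BICs satisfying their condition are called generic.

We know of two rigorous treatments. In \cite{yuan26}, Yuan and Lu truncate the
domain with a Dirichlet-to-Neumann (DtN) map, prove existence, decay and a
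priori estimates for an inhomogeneous problem, construct the series by
induction, and majorize it using Fuss--Catalan numbers. Lu and Zhou~\cite{lu26}
work in a more general setting, with several radiation channels and symmetry
classes. Using DtN maps that depend on $(\beta,k)$ and the implicit function
theorem, they continue the BIC to a family of scattering fields associated with
eigenvectors of the scattering matrix. The BICs are the zeros of the incident
amplitudes of this family, and the condition of \cite{yuan17} is recovered from
the Jacobian of these amplitudes. For other operators, the persistence of
embedded eigenvalues was studied by Agmon, Herbst and Maad
Sasane~\cite{agmon11}, who also use the implicit function theorem, and by
Nazarov~\cite{nazarov12}, who uses an augmented scattering matrix.

In this paper, we prove the robustness theorem of \cite{yuan26} by applying the
implicit function theorem to the Helmholtz equation itself, on the unbounded
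domain. The usual obstacle is that the Helmholtz operator is not Fredholm from
$H^2$ to $L^2$. We remove it by requiring, in both spaces, that the zeroth
Fourier harmonic vanish outside the layer. This requirement does not depend on
$\beta$, $k$ or the perturbation, so the equation remains a polynomial and its
derivative can be read off. Two short lemmas show that the derivative is
invertible. We need no DtN map, scattering matrix or auxiliary family of fields,
and no order-by-order estimates.

The device of cutting off the zeroth harmonic is borrowed from the spectral
theory of surfaces with cusps, where it was used by Lax and
Phillips~\cite{lax76} and Colin de Verdi\`ere~\cite{cdv83}. The source terms in
\cite{yuan26} also have no zeroth harmonic outside the layer. The two test
functions in the proof of Lemma~\ref{lem:iso}, and the triangular system they
produce, are those of \cite{yuan17,yuan26}. Our contribution is to combine the
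cutoff with an index count, so that only the injectivity of the derivative has
to be checked. No result of \cite{yuan26} or \cite{lu26} is used.

\section{BICs and diffraction solutions}

This section recalls the setting of \cite{yuan26}.

\subsection{Governing equations}

Fix $L,d>0$. We consider real dielectric functions $\epsilon\in L^\infty(\R^2)$
that are equal to $1$ for $|z|>d$ and satisfy
\begin{equation}\label{eq:sym}
\epsilon(y,z)=\epsilon(y+L,z)=\epsilon(-y,z)=\epsilon(y,-z).
\end{equation}
A Bloch wave $u=\phi e^{\ii\beta y}$, where $\phi$ has period $L$ in $y$, solves
the Helmholtz equation $\Delta u+k^2\epsilon u=0$ if and only if
\begin{equation}\label{eq:helm}
\partial_z^2\phi-(\beta-\ii\partial_y)^2\phi+k^2\epsilon\phi=0 .
\end{equation}
Weak solutions belong to $H^2_{\rm loc}(\R^2)$, since $\epsilon$ is bounded. A
BIC $\{u,\beta,k\}$ is a nonzero solution with $\beta\in(-\pi/L,\pi/L]$ and
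$k>|\beta|$ that tends to zero as $z\to\pm\infty$. It is nondegenerate if all
BICs with the same $(\beta,k)$ are multiples of $u$.

Let $\Omega=(-L/2,L/2)\times\R$. We write
\[
(f,h)=\int_\Omega f\,\overline h\,dy\,dz,\qquad
\avg{f}(z)=\frac1L\int_{-L/2}^{L/2}f(y,z)\,dy ,
\]
and denote by $\Hper$ the space of functions in $H^2_{\rm loc}(\R^2)$ that have
period $L$ in $y$ and a finite $H^2(\Omega)$ norm. Sobolev's inequality on the
rectangles $\Omega\cap\{n<z<n+1\}$ shows that
\begin{equation}\label{eq:decay}
\text{every } w\in\Hper \text{ tends to zero as } z\to\pm\infty,
\text{ uniformly in } y .
\end{equation}

\subsection{The unperturbed BIC}

Let $\{u_*=\phi_*e^{\ii\beta_*y},\beta_*,k_*\}$ be a nondegenerate BIC for a
dielectric function $\epsilon_*$, with $\|u_*\|_{L^2(\Omega)}=1$ and
\begin{equation}\label{eq:channel}
|\beta_*|<k_*<2\pi/L-|\beta_*| .
\end{equation}
We set
\[
\cD=\beta_*-\ii\partial_y,\qquad
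\cL_*=\partial_z^2-\cD^2+k_*^2\epsilon_*,
\]
so that $\cL_*\phi_*=0$. Both operators commute with the maps
$f\mapsto\overline{f(-y,z)}$ and $f\mapsto f(y,-z)$. By nondegeneracy, we can
therefore choose the phase of $\phi_*$ and a sign $\sigma=\pm1$ such that
$f=\phi_*$ satisfies
\begin{equation}\label{eq:PT}
f(y,z)=\overline{f(-y,z)}=\sigma f(y,-z).
\end{equation}
The first equality is called $\mathcal{PT}$-symmetry.

By \eqref{eq:channel}, the numbers
\[
\alpha=\sqrt{k_*^2-\beta_*^2},\qquad
\gamma_m=\sqrt{(\beta_*+2\pi m/L)^2-k_*^2}\quad(m\ne0)
\]
are positive, and $\gamma_m\ge c|m|$ for some $c>0$. Expand a solution of
$\cL_*\phi=0$ in the harmonics $e^{2\pi\ii my/L}$. On each side of the layer
$|z|\le d$, the zeroth coefficient is a combination of $e^{\pm\ii\alpha z}$, and
the others are combinations of $e^{\pm\gamma_mz}$. Since $\phi_*\in L^2(\Omega)$,
it contains only the decaying terms. Thus $\avg{\phi_*}=0$ for $|z|>d$, and
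$\phi_*$ and its derivatives decay exponentially. In particular,
$\phi_*\in\Hper$. Integrating by parts in $(\cL_*\phi_*,\phi_*)=0$, we get
\begin{equation}\label{eq:pos}
k_*^2(\epsilon_*\phi_*,\phi_*)=\|\nabla u_*\|_{L^2(\Omega)}^2>0 .
\end{equation}

\subsection{The diffraction solution}\label{sec:diff}

The definition of a generic BIC involves a second solution
$v_*=\psi_*e^{\ii\beta_*y}$ with the same $(\beta_*,k_*)$. It is the total field
produced by two plane waves, incident from above and below with amplitude ratio
$\sigma$ (see \cite{bonnet94} for the diffraction problem). Outside the layer,
$v_*$ is a sum of plane waves and decaying harmonics. We may add any multiple of
$u_*$ to $v_*$, and by \eqref{eq:pos} there is one choice for which
\begin{equation}\label{eq:orth}
(\epsilon_*\phi_*,\psi_*)=0 .
\end{equation}
As in \cite{yuan26}, we make this choice. Apart from \eqref{eq:orth}, we only
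use that $\psi_*$ is a periodic solution of $\cL_*\psi_*=0$, and that $\psi_*$
and $\partial_z\psi_*$ are bounded for large $|z|$.

\section{Inhomogeneous Helmholtz equation in vacuum}

\subsection{Spaces}

Define
\[
Y=\big\{f\in L^2(\Omega):\ f \text{ satisfies \eqref{eq:PT}, and }
\avg{f}=0 \text{ for } |z|>d\big\},\qquad X=Y\cap\Hper .
\]
These are \emph{real} Banach spaces with the norms of $L^2(\Omega)$ and
$H^2(\Omega)$, respectively, and $\phi_*\in X$. By $\mathcal{PT}$-symmetry,
$\avg{f}$ and $(f,h)$ are real for $f,h\in Y$.

The operators $\partial_z^2$, $\cD$ and $\cD^2$ are bounded from $X$ to $Y$,
since they preserve \eqref{eq:PT} and commute with averaging in $y$.
Multiplication by a real bounded function that satisfies \eqref{eq:sym} and is
constant for $|z|>d$ is also bounded from $X$ to $Y$. Consequently, the
left-hand side of \eqref{eq:helm} maps $X$ to $Y$ for all real $\beta$ and $k$.

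\subsection{Solvability}

The only inhomogeneous equation we have to solve is the one for the vacuum
operator $\cL_0=\partial_z^2-\cD^2+k_*^2$.

\begin{lemma}\label{lem:free}
The operator $\cL_0:X\to Y$ is injective, and its range is a closed subspace of
codimension one.
\end{lemma}

\begin{proof}
Take Fourier series in $y$ and the Fourier transform in $z$, with dual variables
$m$ and $\xi$. Then $\cL_0$ becomes multiplication by $\alpha^2-\xi^2$ for $m=0$,
and by $-(\gamma_m^2+\xi^2)$ for $m\neq0$. These factors are nonzero for almost
every $\xi$, so $\cL_0$ is injective on all of $\Hper$.

Given $f\in Y$, we look for $w\in X$ with $\cL_0w=f$. Any solution in $\Hper$
satisfies \eqref{eq:PT} automatically, because $\overline{w(-y,z)}$ and
$\sigma w(y,-z)$ solve the same equation. For $m\ne0$ we have
$\gamma_m^2+\xi^2\ge c'(1+m^2+\xi^2)$ with $c'>0$. Hence $f-\avg{f}$ has a
preimage in $\Hper$ whose average is identically zero. Therefore, $f$ lies in
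$\cL_0X$ if and only if there is a $W\in H^2(\R)$ such that
\[
W''+\alpha^2W=\avg{f},\qquad W=0\ \text{ for } |z|>d .
\]
The only solution of the differential equation that vanishes for $z<-d$ is
\[
W(z)=\frac1\alpha\int_{-\infty}^z\sin\big(\alpha(z-s)\big)\,\avg{f}(s)\,ds .
\]
It belongs to $H^2_{\rm loc}(\R)$, and it vanishes for $z>d$ if and only if
\[
\int_{-d}^d\avg{f}(s)\cos(\alpha s)\,ds=0
\quad\text{and}\quad
\int_{-d}^d\avg{f}(s)\sin(\alpha s)\,ds=0 .
\]
As $f$ runs through $Y$, its average runs through all real functions in
$L^2(-d,d)$ of parity $\sigma$. Thus one of the two integrals vanishes
identically, and the other is a nonzero bounded real-valued functional on $Y$.
The range of $\cL_0$ is the kernel of this functional.
\end{proof}

\section{Robustness of generic BICs}

We collect the hypotheses, which are those of \cite{yuan26}.
\begin{itemize}
\item[A1:] The function $\epsilon_*\in L^\infty(\R^2)$ is real, satisfies
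\eqref{eq:sym}, and equals $1$ for $|z|>d$.
\item[A2:] For $\epsilon_*$, there is a nondegenerate BIC $\{u_*,\beta_*,k_*\}$,
taken to be $\mathcal{PT}$-symmetric with $\|u_*\|_{L^2(\Omega)}=1$. It
satisfies \eqref{eq:channel} and is generic, that is, $(\partial_yu_*,v_*)\ne0$
for the function $v_*$ of Section~\ref{sec:diff}.
\item[A3:] The perturbed dielectric function is $\epsilon=\epsilon_*+\delta F$,
where $F\in L^\infty(\R^2)$ is real, satisfies \eqref{eq:sym}, and vanishes for
$|z|>d$.
\end{itemize}
Since $\partial_yu_*=\ii e^{\ii\beta_*y}\cD\phi_*$, the last condition in A2 can
be written as
\begin{equation}\label{eq:generic}
(\cD\phi_*,\psi_*)\ne0 .
\end{equation}
The following is Theorem~5.1 of \cite{yuan26}, with the closeness of the two BICs
made explicit.

\begin{theorem}\label{thm:main}
Under assumptions A1--A3, there is a $\delta_*>0$ such that for every
$\delta\in[-\delta_*,\delta_*]$, the structure with dielectric function
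$\epsilon_*+\delta F$ has a BIC $\{u,\beta,k\}$, and
\[
\|u-u_*\|_{H^2(\Omega)}+|\beta-\beta_*|+|k-k_*|=O(|\delta|)
\quad\text{as }\delta\to0 .
\]
\end{theorem}

We study the linearized equation in Section~\ref{sec:lin} and finish the proof
in Section~\ref{sec:exist}. Section~\ref{sec:series}, which is not needed for
the theorem, concerns the perturbation series.

\subsection{Linearization}\label{sec:lin}

Let $X_\perp=\{w\in X:(w,\phi_*)=0\}$. Since $(w,\phi_*)$ is real, $X_\perp$ has
codimension one in $X$. We look for the perturbed BIC in the form
\begin{equation}\label{eq:ansatz}
\phi=\phi_*+w,\quad \beta=\beta_*+\tau,\quad k^2=k_*^2+g,
\qquad p=(w,\tau,g)\in Z:=X_\perp\times\R^2 .
\end{equation}
Equation \eqref{eq:helm} becomes
\begin{equation}\label{eq:G}
G(p,\delta):=\big[\partial_z^2-(\cD+\tau)^2
+(k_*^2+g)(\epsilon_*+\delta F)\big](\phi_*+w)=0 .
\end{equation}
The map $G:Z\times\R\to Y$ is a continuous polynomial, and $G(0,0)=0$. Its
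derivative with respect to $p$ at $(0,0)$ is
\[
T(w,\tau,g)=\cL_*w-2\tau\cD\phi_*+g\epsilon_*\phi_* .
\]

Recall that a bounded operator between Banach spaces is Fredholm if its kernel
has finite dimension and its range has finite codimension (the range is then
closed). Its index is the first number minus the second. Adding a compact
operator preserves both the Fredholm property and the index
\cite[Chapter~XVII]{lang93}.

\begin{lemma}\label{lem:iso}
Under assumptions A1 and A2, $T:Z\to Y$ is an isomorphism.
\end{lemma}

\begin{proof}
Write $T=T_0+K$, where
\[
T_0(w,\tau,g)=\cL_0w,\qquad
K(w,\tau,g)=k_*^2(\epsilon_*-1)w-2\tau\cD\phi_*+g\epsilon_*\phi_* .
\]
By Lemma~\ref{lem:free}, the kernel of $T_0$ is $\{0\}\times\R^2$, and its range
$\cL_0X_\perp$ has codimension two in $Y$. The operator $K$ is compact by
Rellich's theorem, because $\epsilon_*-1$ is bounded and vanishes for $|z|>d$.
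Hence $T$ is Fredholm of index zero, and it suffices to show that $T$ is
injective.

Suppose that $T(w,\tau,g)=0$, that is,
$\cL_*w=2\tau\cD\phi_*-g\epsilon_*\phi_*$. Let $\chi$ be either $\psi_*$ or
$\phi_*$. Since $\cL_*\chi=0$, Green's formula gives
\[
\int_{\Omega\cap\{|z|<R\}}\overline\chi\,\cL_*w\,dy\,dz
=\left[\int_{-L/2}^{L/2}
\big(\overline\chi\,\partial_zw-w\,\partial_z\overline\chi\big)\,dy
\right]_{z=-R}^{z=R}.
\]
The right-hand side tends to zero along a sequence $R\to\infty$, because $w$ and
$\partial_zw$ are in $L^2(\Omega)$, while $\chi$ and $\partial_z\chi$ are bounded
for large $|z|$. The integrand on the left decays exponentially, since $\phi_*$
and $\cD\phi_*$ do. Therefore,
\[
2\tau\,(\cD\phi_*,\chi)=g\,(\epsilon_*\phi_*,\chi).
\]
Taking $\chi=\psi_*$, we get $\tau=0$ from \eqref{eq:orth} and
\eqref{eq:generic}. Taking $\chi=\phi_*$, we then get $g=0$ from \eqref{eq:pos}.
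Thus $\cL_*w=0$. By \eqref{eq:decay} and nondegeneracy, $w$ is a multiple of
$\phi_*$. Since $(w,\phi_*)=0$, we conclude that $w=0$.
\end{proof}

\subsection{Existence}\label{sec:exist}

We use the implicit function theorem in its standard form
\cite[Chapter~XIV]{lang93}: if $Z$ and $Y$ are real Banach spaces,
$G:Z\times\R\to Y$ is $C^1$, $G(0,0)=0$, and $\partial_pG(0,0)$ is an
isomorphism, then there is a $C^1$ curve $p(\delta)$, defined near $\delta=0$,
with $p(0)=0$ and $G(p(\delta),\delta)=0$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:iso} and the implicit function theorem, \eqref{eq:G} has a
solution $p(\delta)=O(|\delta|)$ in $Z$ for all small real $\delta$. Define
$\phi$, $\beta$ and $k>0$ by \eqref{eq:ansatz}. For small $\delta$, the real pair
$(\beta,k)$ still satisfies the strict inequalities \eqref{eq:channel}, so
$k>|\beta|$ and $|\beta|<\pi/L$. The function $\phi\in\Hper$ solves
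\eqref{eq:helm}, is nonzero because $(\phi,\phi_*)=1$, and tends to zero as
$z\to\pm\infty$ by \eqref{eq:decay}. Hence $u=\phi e^{\ii\beta y}$ is a BIC. The
estimate follows from $p(\delta)=O(|\delta|)$, since $y$ is bounded in $\Omega$.
\end{proof}

\subsection{Power series}\label{sec:series}

The proof in \cite{yuan26} also shows that the perturbed BIC is given by
convergent power series. This too follows from Lemma~\ref{lem:iso}, by the usual
iteration behind the implicit function theorem.

\begin{proposition}\label{prop:series}
Under assumptions A1--A3, the BIC constructed above is given for small $\delta$
by
\[
\phi=\phi_*+\sum_{j\ge1}\phi_j\delta^j,\qquad
\beta=\beta_*+\sum_{j\ge1}\tau_j\delta^j,\qquad
k^2=k_*^2+\sum_{j\ge1}g_j\delta^j,
\]
with $(\phi_j,\tau_j,g_j)\in Z$. There is a $\rho>0$, independent of $F$, such
that these series converge, the first in $H^2(\Omega)$, whenever
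$|\delta|\,\|F\|_{L^\infty}<\rho$.
\end{proposition}

\begin{proof}
The case $F=0$ is trivial, so we rescale $\delta$ and assume
$\|F\|_{L^\infty}=1$. Equation \eqref{eq:G} is equivalent to $p=\Phi(p,\delta)$,
where
\[
\Phi(p,\delta)=-T^{-1}\Big\{(g\epsilon_*-2\tau\cD)w
+\big[\delta(k_*^2+g)F-\tau^2\big](\phi_*+w)\Big\}.
\]
Extend $T^{-1}$ complex-linearly, and allow $p\in Z\oplus\ii Z$ and
$\delta\in\mathbb C$. Each term of the polynomial $\Phi$ contains $\delta$ or is
at least quadratic in $p$. Hence there is a $C\ge1$, independent of $F$, such
that
\[
\|\Phi(0,\delta)\|\le C|\delta|,\qquad
\|\partial_p\Phi(p,\delta)\|\le C(\|p\|+|\delta|)
\qquad\text{for } \|p\|\le1,\ |\delta|\le1 .
\]
For $|\delta|\le\rho:=1/(8C^2)$, the map $\Phi(\cdot,\delta)$ therefore sends the
ball $\|p\|\le1/(4C)$ into itself with Lipschitz constant at most $1/2$. Its
iterates starting from $p=0$ are polynomials in $\delta$, and they converge
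uniformly to the unique fixed point in the ball. The fixed point is thus
holomorphic for $|\delta|<\rho$. By uniqueness, it equals $p(\delta)\in Z$ for
small real $\delta$, so its Taylor coefficients lie in $Z$.
\end{proof}

\noindent{\bf Remark}: Comparing powers of $\delta$ in \eqref{eq:G} expresses
$T(\phi_j,\tau_j,g_j)$ through the coefficients of lower order. This is the
recursion of \cite{yuan26}, with the same normalization $(\phi_j,\phi_*)=0$.
Since $T$ is injective, the series above are the ones constructed there.

\section{Conclusion}

We have given a short proof of the theorem of Yuan and Lu on the robustness of
generic BICs in 2D periodic structures, under the original hypotheses and for
both parities in $z$. On symmetric fields with no zeroth harmonic outside the
layer, the Helmholtz operator has index $-1$, whereas the index is $0$ at an
isolated eigenvalue. This explains why one real parameter, the Bloch wave number,
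has to be adjusted in addition to the frequency. The genericity condition
guarantees that this parameter makes the linearized equation invertible.

As in \cite{yuan26}, we have treated only nondegenerate generic BICs with one
radiation channel. The reality and the symmetries of $F$ were used only through
the identities $F(y,z)=\overline{F(-y,z)}=F(y,-z)$. The proof therefore applies
without change to complex perturbations with balanced gain and loss, such as the
$\mathcal{PT}$-symmetric ones considered in \cite{yuan26b}.

\end{document}
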